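\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{standing}[theorem]{Standing Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\delta}
\newcommand{\G}{\Gamma}
\newcommand{\W}{\Omega}
\newcommand{\Dd}{\Delta}
\newcommand{\clspan}{\overline{\mathrm{span}}\,}

\begin{document}

\title[The range function theorem on LCA groups]
{A Short Proof of the Range Function Theorem on LCA Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A15; Secondary 42C15, 47A15.}
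\keywords{Shift-invariant spaces, LCA groups, range functions, fibers,
frames, Riesz bases}

\begin{abstract}
We give a short proof of the theorem of Cabrelli and Paternostro that
classifies, by measurable range functions, the closed subspaces of $L^2(G)$
invariant under a uniform lattice of a second countable LCA group $G$.
The fiber spaces are defined by linear equations instead of generators, and
a single identity shows that they describe the subspace and are measurable.
We also derive the fiberwise characterizations of frames and Riesz bases.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace $V$ of $L^2(\R^d)$ is called \emph{shift-invariant} when
every translation by a vector of $\Z^d$ maps it into itself. The Fourier
transform turns $V$ into a \emph{doubly invariant} space of vector valued
functions. Such spaces were classified by Srinivasan \cite{S} and Helson
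\cite{He}; see also \cite{HS}. Each of them is the space $V_J$ of functions
whose value, or \emph{fiber}, at almost every point $\w$ lies in a prescribed
subspace $J(\w)$. The map $J$ is the \emph{range function}. Its use for
shift-invariant spaces and their frames was developed in \cite{BDR},
\cite{RS} and \cite{B}.

Cabrelli and Paternostro \cite{CP} carried this theory over to a second
countable locally compact abelian (LCA) group $G$ with a countable uniform
lattice $H$; see also \cite{KR}, and \cite{BR}, \cite{I} for more general
subgroups. Their main theorem \cite[Theorem 3.10]{CP} says that the
$H$-invariant spaces correspond bijectively to the measurable range
functions, and computes the range function from any countable set of
generators.

The proofs known to us take one of two routes. In the first, $J(\w)$ is the
closed span of the fibers of countably many elements of $V$. One proves
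$V\subseteq V_J$ by approximation and the reverse inclusion by an
orthogonality argument, and one must also show that $J$ is measurable. In
\cite{B} and \cite{CP}, uniqueness then rests on a further lemma, due to
Helson, that computes the orthogonal projection onto $V_J$. The second route
extends the invariance from characters to all bounded multipliers and
applies the theory of decomposable operators \cite{D} to the projection onto
$V$ (compare \cite[Section 3]{BI}). There the work lies in constructing a
bounded operator on almost every fiber.

In this note we define $J(\w)$ by equations. Let $R$ be the projection onto
$V^\perp$, let $\T f(\w)$ be the fiber of $f$, and let $r_\dd(\w)$ be the
fiber of $R\psi_\dd$, where $\psi_\dd$ is the function whose fibers all equal
the basis vector $e_\dd$. Everything follows from the identity
\[
\langle \T Rf(\w),e_\dd\rangle=\langle \T f(\w),r_\dd(\w)\rangle .
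\]
For $J(\w)=\{r_\dd(\w)\}_\dd^{\perp}$, it gives both inclusions between
$V=\ker R$ and $V_J$ at once. It also shows that the projection onto $J(\w)$
sends $e_\dd$ to $e_\dd-r_\dd(\w)$, which settles measurability. Thus, given
the uniqueness of Fourier coefficients, the existence of $J$ needs no choice
of generators, no approximation argument and no theory of operator fields.
The uniqueness of $J$ and the formula in terms of generators are then two
cases of one comparison lemma. Helson's projection lemma is not used, and
comes out as a by-product.

The theorems below are known, and the contribution lies only in the proof.
The closest earlier argument is that of Srinivasan \cite{S}, from which we
take the idea of projecting the constant functions; it follows the first
route, with those projections as generators. The bracket product and its use
to detect orthogonality are standard, see \cite{BDR}. The identity above is
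also a consequence of Helson's lemma once the theorem is known. The saving
comes from proving it first and reading the definition of $J$ from it.

Section \ref{sec-back} lists the textbook facts that we quote and proves the
uniqueness of Fourier coefficients in the form needed. Section \ref{sec-inv}
contains the main theorem. In Section \ref{sec-frames}, which is not needed
for that theorem, we deduce the characterizations of frames and Riesz bases.
No result of \cite{CP} is assumed.

\section{Background on LCA Groups}\label{sec-back}

\subsection{LCA groups}

Let $G$ be a second countable LCA group with dual group $\G$, and write
$(x,\g)$ for $\g(x)$. Let $H$ be a countable \emph{uniform lattice} in $G$,
that is, a countable discrete subgroup with $G/H$ compact. Its
\emph{annihilator} is
\[
\Dd=\{\g\in\G:(h,\g)=1\text{ for all }h\in H\}.
\]
We quote the following facts from \cite[Chapters 1 and 2]{Ru} and
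\cite[\S\S 23, 24]{HR}.
\begin{itemize}
\item The group $\G$ is a second countable LCA group, and its elements
separate the points of $G$.
\item The closed subgroup $\Dd$ is the dual of $G/H$, hence discrete and
countable. The quotient $\G/\Dd$ is the dual of $H$, hence compact.
\item (Plancherel.) For each Haar measure $m$ on $\G$ there is a Haar measure
on $G$ for which $\widehat f(\g)=\int_G f(x)(x,-\g)\,dx$ extends from
$L^1(G)\cap L^2(G)$ to a unitary map of $L^2(G)$ onto $L^2(\G)$.
\end{itemize}
For $h\in H$ put $\eta_h(\g)=(h,-\g)$. These functions are $\Dd$-periodic,
and we call their linear combinations \emph{trigonometric polynomials}. By
the definition of $\Dd$ they separate the points of $\G/\Dd$. The
Stone--Weierstrass theorem therefore makes the trigonometric polynomials
dense in $C(\G/\Dd)$.

\subsection{Haar measure and Fourier coefficients}

Let $\W$ be a \emph{Borel section} of $\G/\Dd$, that is, a Borel set meeting
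each coset exactly once. The sets $\W+\dd$, $\dd\in\Dd$, partition $\G$. So
$m(\W)>0$ and, for $u$ nonnegative and measurable or $u$ integrable,
\begin{equation}\label{eq-per}
\int_\G u\,dm=\int_\W u^{\#}\,dm,
\qquad\text{where }u^{\#}(\g)=\sum_{\dd\in\Dd}u(\g+\dd).
\end{equation}
If $u\in C_c(\G)$, the sum is locally finite and $u^\#\in C(\G/\Dd)$. By
compactness of $\G/\Dd$, some nonnegative $u\in C_c(\G)$ has $u^\#\geq1$, and
hence $m(\W)<\infty$.

Part (b) of the next lemma is used only for Riesz bases.

\begin{lemma}\label{lem-fourier}
Let $F\in L^1(\W)$.
\begin{enumerate}
\item[(a)] If $\int_\W F\,\overline{\eta_h}\,dm=0$ for all $h\in H$, then
$F=0$ a.e.
\item[(b)] If $F$ is real and $\int_\W|p|^2F\,dm\geq0$ for all trigonometric
polynomials $p$, then $F\geq0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $F$ to a $\Dd$-periodic function on $\G$. For $u\in C_c(\G)$ the
function $|u|^\#$ is bounded, so by \eqref{eq-per} $uF$ is integrable and
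$\int_\G uF\,dm=\int_\W u^\#F\,dm$. In case (a) this integral vanishes,
because $u^\#$ is a uniform limit of trigonometric polynomials. In case (b)
it is nonnegative for $u\geq0$, because $(u^\#)^{1/2}$ is such a limit. As
$u$ is arbitrary, both claims follow.
\end{proof}

\section{$H$-Invariant Spaces}\label{sec-inv}

\begin{standing}
From now on $G$, $H$, $\G$ and $\Dd$ are as in Section \ref{sec-back}, and
$\W$ is an arbitrary Borel section of $\G/\Dd$. We normalize the Haar
measures so that $m(\W)=1$ and the Fourier transform is unitary.
Measurability refers to the completion of $m$.
\end{standing}

\subsection{Preliminaries}

Let $\{e_\dd\}_{\dd\in\Dd}$ be the standard basis of $\ell^2(\Dd)$. A function
$\Phi:\W\to\ell^2(\Dd)$ is measurable if $\langle\Phi(\cdot),a\rangle$ is
measurable for all $a\in\ell^2(\Dd)$, or equivalently for all $a=e_\dd$. A
measurable function on $\G$ is the same thing as a family of measurable
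functions on the sets $\W+\dd$. Hence, by \eqref{eq-per} and Plancherel's
theorem,
\[
\T:L^2(G)\to L^2(\W,\ell^2(\Dd)),\qquad
\T f(\w)=\{\widehat f(\w+\dd)\}_{\dd\in\Dd},
\]
is unitary. Whenever countably many functions $\T f$ are involved, we fix
everywhere defined representatives of them. Since $m(\W)<\infty$, there are
functions $\psi_\dd\in L^2(G)$ with $\T\psi_\dd(\w)=e_\dd$ for all $\w$.

The translations $t_hf(x)=f(x-h)$, $h\in H$, satisfy
$\widehat{t_hf}=\eta_h\widehat f$, and so $\T t_hf=\eta_h\T f$. The
\emph{bracket} of $f,g\in L^2(G)$ is the integrable function
$[f,g](\w)=\langle\T f(\w),\T g(\w)\rangle$. Its Fourier coefficients are
\begin{equation}\label{eq-coef}
\int_\W[f,g]\,\overline{\eta_h}\,dm=\langle f,t_hg\rangle,\qquad h\in H.
\end{equation}

\subsection{$H$-invariant spaces and range functions}

\begin{definition}
An \emph{$H$-invariant space} is a closed subspace $V\subseteq L^2(G)$ with
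$t_hV\subseteq V$ for all $h\in H$. For $\A\subseteq L^2(G)$, we write
$E_H(\A)$ for the family $\{t_h\p\}_{h\in H,\,\p\in\A}$ and $S(\A)$ for its
closed span, which is the smallest $H$-invariant space containing $\A$.
\end{definition}

\begin{definition}
A \emph{range function} $J$ assigns to each $\w\in\W$ a closed subspace
$J(\w)$ of $\ell^2(\Dd)$. Let $P_\w$ be the orthogonal projection onto
$J(\w)$. We say that $J$ is \emph{measurable} if $\w\mapsto P_\w a$ is
measurable for every $a\in\ell^2(\Dd)$. For any range function $J$ we set
\[
V_J=\{f\in L^2(G):\T f(\w)\in J(\w)\text{ for a.e. }\w\in\W\}.
\]
\end{definition}

The following is the main theorem of \cite{CP}.

\begin{theorem}\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(a)] A closed subspace $V\subseteq L^2(G)$ is $H$-invariant if and only
if $V=V_J$ for some measurable range function $J$.
\item[(b)] The map $J\mapsto V_J$ is a bijection from the measurable range
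functions, taken modulo equality a.e., onto the $H$-invariant spaces.
\item[(c)] If $\A\subseteq L^2(G)$ is countable, the measurable range
function $J$ of $S(\A)$ satisfies
$J(\w)=\clspan\{\T\p(\w):\p\in\A\}$ for a.e. $\w\in\W$.
\end{enumerate}
\end{theorem}

The construction of $J$ needs no preparation. For the other assertions we
use the following lemma.

\begin{lemma}\label{lem-compare}
Let $K$ be a range function, measurable or not.
\begin{enumerate}
\item[(i)] $V_K$ is an $H$-invariant space.
\item[(ii)] If $J$ is a measurable range function and $V_J\subseteq V_K$,
then $J(\w)\subseteq K(\w)$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\T t_hf=\eta_h\T f$, only closedness needs proof. Let $f_n\in V_K$
converge to $f$. The integral of $\inf_n\|\T f(\w)-\T f_n(\w)\|^2$ is at most
$\inf_n\|f-f_n\|^2=0$. So for a.e. $\w$ the vector $\T f(\w)$ lies in the
closure of $\{\T f_n(\w)\}_n\subseteq K(\w)$.

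(ii) Each map $\w\mapsto P_\w e_\dd$ is bounded and measurable, so it equals
$\T f$ for some $f\in V_J\subseteq V_K$. Thus, for a.e. $\w$, $K(\w)$ contains
all the vectors $P_\w e_\dd$, and their closed span is $J(\w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) Let $V$ be $H$-invariant, let $R$ be the orthogonal projection onto
$V^\perp$, and put
\[
r_\dd=\T R\psi_\dd,\qquad J(\w)=\{r_\dd(\w):\dd\in\Dd\}^\perp .
\]
By \eqref{eq-coef} and Lemma \ref{lem-fourier}(a), the bracket of an element
of $V^\perp$ with an element of $V$ vanishes a.e. Hence
$[Rf,\psi_\dd]=[Rf,R\psi_\dd]=[f,R\psi_\dd]$ for every $f\in L^2(G)$. In other
words, for a.e. $\w$,
\begin{equation}\label{eq-key}
\langle\T Rf(\w),e_\dd\rangle=\langle\T f(\w),r_\dd(\w)\rangle
\qquad\text{for all }\dd\in\Dd.
\end{equation}
So $Rf=0$ if and only if $\T f(\w)\in J(\w)$ a.e., which says that $V=V_J$.

In particular, $\psi_\dd-R\psi_\dd\in V$ gives $e_\dd-r_\dd(\w)\in J(\w)$ a.e.
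Since $r_\dd(\w)\perp J(\w)$ by definition,
\begin{equation}\label{eq-proj}
P_\w e_\dd=e_\dd-r_\dd(\w)\quad\text{a.e.}
\end{equation}
Therefore $P_\w a=\sum_\dd a_\dd P_\w e_\dd$ is measurable in $\w$ for every
$a\in\ell^2(\Dd)$. The converse is Lemma \ref{lem-compare}(i).

(b) The map is well defined by Lemma \ref{lem-compare}(i), onto by (a), and
one to one by Lemma \ref{lem-compare}(ii), applied in both directions.

(c) Let $K(\w)=\clspan\{\T\p(\w):\p\in\A\}$. As $\A$ is a countable subset of
$V_J$, we have $K(\w)\subseteq J(\w)$ a.e. As $\A\subseteq V_K$, Lemma
\ref{lem-compare}(i) gives $V_J=S(\A)\subseteq V_K$, and then Lemma
\ref{lem-compare}(ii) gives $J(\w)\subseteq K(\w)$ a.e.
\end{proof}

\begin{remark}
Substituting \eqref{eq-proj} in \eqref{eq-key} gives
$\T(f-Rf)(\w)=P_\w\T f(\w)$ a.e., which is Helson's projection lemma
\cite[Proposition 3.9]{CP}. If a Borel measurable $J$ is wanted, choose the
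$r_\dd$ Borel and set $J(\w)=\{0\}$ on a Borel null set outside which
\eqref{eq-proj} holds for all $\dd$.
\end{remark}

\section{Frames and Riesz Bases for $H$-Invariant Spaces}\label{sec-frames}

Let $0<A\leq B<\infty$. A countable family $\{u_i\}$ in a Hilbert space is a
\emph{frame} with constants $A$ and $B$ if, for all $v$ in the space,
\[
A\|v\|^2\leq\sum_i|\langle v,u_i\rangle|^2\leq B\|v\|^2 .
\]
It is a \emph{Riesz basis} with these constants if it is complete and, for
all finitely supported sequences $c$,
\[
A\sum_i|c_i|^2\leq\Big\|\sum_ic_iu_i\Big\|^2\leq B\sum_i|c_i|^2 .
\]
In this section $\A\subseteq L^2(G)$ is countable and $J$ is the measurable
range function of $S(\A)$. We prove Theorems 4.1 and 4.3 of \cite{CP}. For
frames we follow the argument of \cite[Theorem 2.3]{B}, written in direct
form.

\begin{theorem}\label{thm-frames}
The following are equivalent.
\begin{enumerate}
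\item[(i)] $E_H(\A)$ is a frame for $S(\A)$ with constants $A$ and $B$.
\item[(ii)] For a.e. $\w$, $\{\T\p(\w)\}_{\p\in\A}$ is a frame for $J(\w)$
with constants $A$ and $B$.
\end{enumerate}
\end{theorem}

The proof uses a known form of Parseval's identity; compare
\cite[Lemma 3.5]{BR}.

\begin{lemma}\label{lem-parseval}
The functions $\eta_h$, $h\in H$, form an orthonormal basis of $L^2(\W)$.
For $f,g\in L^2(G)$ we have, with infinite values allowed,
\[
\sum_{h\in H}|\langle f,t_hg\rangle|^2=\int_\W|[f,g]|^2\,dm .
\]
\end{lemma}

\begin{proof}
Each $\W+\g$ is a section, so \eqref{eq-per} with $u=\eta_h\chi_{\W+\g}$ gives
\[
\int_\W\eta_h\,dm=\int_{\W+\g}\eta_h\,dm=\eta_h(\g)\int_\W\eta_h\,dm .
\]
For $h\neq0$ we can choose $\g$ with $\eta_h(\g)\neq1$, so the integral
vanishes. This proves orthonormality, and Lemma \ref{lem-fourier}(a) gives
completeness. By \eqref{eq-coef}, the formula is Parseval's identity when its
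right side is finite. If its left side is finite, some function in $L^2(\W)$
has the same Fourier coefficients as $[f,g]$. That function equals $[f,g]$ by
Lemma \ref{lem-fourier}(a), so the right side is finite too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-frames}]
Put $q_\w(a)=\sum_{\p\in\A}|\langle a,\T\p(\w)\rangle|^2$. By Lemma
\ref{lem-parseval}, (i) says that for all $f\in V_J$,
\begin{equation}\label{eq-frame}
A\int_\W\|\T f(\w)\|^2\,dm\leq\int_\W q_\w(\T f(\w))\,dm
\leq B\int_\W\|\T f(\w)\|^2\,dm .
\end{equation}
This follows from (ii) by integration. Conversely, fix $a\in\ell^2(\Dd)$ and
take $\T f(\w)=\chi_E(\w)P_\w a$ in \eqref{eq-frame}. Since the measurable set
$E$ is arbitrary,
\[
A\|P_\w a\|^2\leq q_\w(P_\w a)\leq B\|P_\w a\|^2\quad\text{a.e.}
\]
Let $a$ run through a countable dense set. Then, for a.e. $\w$, the frame
inequalities hold on a dense subset of $J(\w)$. The upper one extends to
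$J(\w)$ because the finite partial sums of $q_\w$ are continuous. The
seminorm $q_\w^{1/2}$ is then continuous on $J(\w)$, so the lower one extends
as well.
\end{proof}

For Riesz bases, Lemma \ref{lem-fourier}(b) replaces the approximation of
measurable coefficients by polynomials used in \cite[Lemma 4.4]{CP} and
\cite[Section 2]{I}.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item[(i)] $E_H(\A)$ is a Riesz basis for $S(\A)$ with constants $A$ and $B$.
\item[(ii)] For a.e. $\w$, $\{\T\p(\w)\}_{\p\in\A}$ is a Riesz basis for
$J(\w)$ with constants $A$ and $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Completeness is automatic in (i), and holds in (ii) by Theorem
\ref{thm-main}(c). For finitely supported $\{a_{\p,h}\}$ put
$p_\p=\sum_ha_{\p,h}\eta_h$, so that
$\T\big(\sum_{\p,h}a_{\p,h}t_h\p\big)=\sum_\p p_\p\T\p$. As the $\eta_h$ are
orthonormal, (i) says that
\[
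A\int_\W\sum_\p|p_\p|^2\,dm\leq\int_\W\Big\|\sum_\p p_\p\T\p\Big\|^2dm
\leq B\int_\W\sum_\p|p_\p|^2\,dm
\]
for every finitely supported family $\{p_\p\}$ of trigonometric polynomials.
This follows from (ii) by integration.

Conversely, fix a finitely supported sequence $c$ and let
$N(\w)=\|\sum_\p c_\p\T\p(\w)\|^2$. Take $p_\p=c_\p p$, with $p$ an arbitrary
trigonometric polynomial. Lemma \ref{lem-fourier}(b), applied to
$N-A\|c\|^2$ and to $B\|c\|^2-N$, gives $A\|c\|^2\leq N(\w)\leq B\|c\|^2$ a.e.
Outside a single null set this holds for all finitely supported $c$ with
entries in $\Q+i\Q$, and hence, by continuity, for all finitely supported
$c$.
\end{proof}

\end{document}
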